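\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ralg}{\R_{\mathrm{alg}}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\lf}{\mathfrak l}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\uu}{\mathfrak u}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bU}{\mathbf U}
\newcommand{\dd}{\mathrm d}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\var}{var}
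\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}

\title[Moment maps and representation varieties]{Moment maps and cohomological invariants of representation varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed form invariant under a smooth action of a semisimple Lie group is rigid: the cohomology class of its pull-back by an equivariant map is constant under deformation of the representation. Tholozan had proved this for symmetric spaces. For a general Lie group, rigidity follows from the vanishing of a variation class. We prove the converse for a large class of algebraic groups defined over number fields, and show that it fails without an arithmetic hypothesis.

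We also give a necessary and sufficient condition for volume rigidity on reductive homogeneous spaces of arbitrary Lie groups, and determine the real algebraic groups for which the volume of representations is finite and non-trivial.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In what follows, $G$ is a real Lie group with Lie algebra $\g$, acting smoothly on a manifold $X$, and $\omega$ is a closed $G$-invariant real $k$-form on $X$.

Let $M$ be a connected manifold and $\rho:\pi_1(M)\to G$ a representation. A section $s$ of the flat bundle $M\times_\rho X$ is the same as a $\rho$-equivariant map $\tilde s:\tilde M\to X$, and $\tilde s^*\omega$ descends to a closed form $s^*\omega$ on $M$. A family of such pairs $(\rho_t,s_t)$ is \emph{smooth} if the maps $t\mapsto\rho_t(\gamma)$ and $(t,x)\mapsto\tilde s_t(x)$ are smooth. We call $\omega$ \emph{rigid} if, for every $M$ and every smooth family, the class $[s_t^*\omega]\in H^k(M,\R)$ does not depend on $t$.

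The main theorem of Tholozan \cite{Tho} says that $\omega$ is rigid when $G$ is connected semisimple with finite center and $X$ is a reductive symmetric space of $G$. We ask here exactly which invariant forms are rigid.

\subsection{Main results}

For semisimple groups, no assumption on the action is needed.

\begin{MainThm}\label{t:semisimple}
If $\g$ is semisimple, then every closed $G$-invariant form on every $G$-manifold is rigid.
\end{MainThm}

The action need not be transitive or proper, and $G$ may have infinite center or infinitely many components. Applying the theorem to jet bundles gives the following. Here a \emph{transverse $(G,X)$-structure} is a pair $(\rho,s)$ such that $\tilde s$ is a submersion; it defines a foliation of $M$.

\begin{MainCor}\label{c:foliations}
If $\g$ is semisimple and $X$ is any $G$-manifold, the secondary characteristic classes of foliations are constant along smooth families of transverse $(G,X)$-structures.
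\end{MainCor}

\subsubsection{A criterion for rigidity}

Now let $G$ be any connected Lie group, $K$ a maximal compact subgroup, and
\[Y=X\times G/K\]
with the diagonal action. Since $G/K$ is contractible, a form on $X$ is rigid if and only if its pull-back to $Y$ is. We may thus work with forms on $Y$. Contracting $\omega$ with the vector fields of the action gives a closed invariant form $\iota\omega$ with values in $\g^*$. Its class
\[\var(\omega)\in H^{k-1}\big(\Omega^\bullet(Y,\g^*)^G\big)\]
is the \emph{variation class} of $\omega$. The derivative of $[s_t^*\omega]$ is the cup product $[u]\cup s^*\var(\omega)$, where $u$ is the cocycle tangent to $(\rho_t)$ (Proposition~\ref{p:variation}). We call $\omega$ \emph{infinitesimally rigid} if this product vanishes for all $M,\rho,s$ and all $u\in Z^1(\pi_1(M),\g_\rho)$, tangent to a path or not.

We say that $G$ is \emph{algebraic} if it is the identity component of $\bG(\R)$ for a connected real linear algebraic group $\bG$. It is \emph{defined over} the field $\Ralg$ of real algebraic numbers if $\bG$ has a model over this field. Write $\bG=\bL\ltimes\bU$ for a Levi decomposition and $\uu$ for the Lie algebra of the unipotent radical. Consider the condition
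\begin{itemize}
\item[$(*)$] $\uu$ has an $\bL$-invariant grading $\uu=\bigoplus_{j\geq0}\uu_j$ such that $\bL$ acts trivially on $\uu_0$.
\end{itemize}
It holds for all unipotent groups, all reductive groups and their parabolic subgroups, and all groups whose unipotent radical is abelian or $2$-step nilpotent.

\begin{MainThm}\label{t:criterion}
Let $G$ be a connected Lie group and $\omega$ a closed invariant form on $Y$.
\begin{enumerate}
\item If $\var(\omega)=0$, then $\omega$ is rigid.
\item If $G$ is algebraic and defined over $\Ralg$, then $\omega$ is infinitesimally rigid if and only if $\var(\omega)=0$.
\item If moreover $G$ satisfies $(*)$, then $\omega$ is rigid if and only if $\var(\omega)=0$.
\end{enumerate}
\end{MainThm}

When $X$ is a point, Van Est's isomorphism turns this into a description of the rigid classes in the continuous cohomology of $G$.

\subsubsection{Volume of locally homogeneous manifolds}

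For volume forms the answer is complete and involves no arithmetic. Let $G$ be any Lie group and $H$ a closed subgroup. We call $G/H$ \emph{reductive} if $\g$ is a completely reducible $H$-module. Let $\Der(G,H)$ be the space of derivations of $\g$ that vanish on $\h$ and commute with $\Ad(H)$.

\begin{MainThm}\label{t:volume}
Let $X=G/H$ be reductive, with an invariant volume form $\vol$.
\begin{enumerate}
\item If every element of $\Der(G,H)$ is traceless, then $\vol$ is rigid. In particular, the volume of closed manifolds modelled on $G/H$ is constant under smooth deformations.
\item If $D\in\Der(G,H)$, then every pair $(\rho,s)$ belongs to a smooth family $(\rho_t,s_t)_{t\in\R}$ with $s_t^*\vol=e^{t\tr D}s^*\vol$. If $\tr D\neq0$, every closed manifold modelled on $G/H$ can therefore be deformed to one of any prescribed volume.
\end{enumerate}
\end{MainThm}

\subsubsection{Volume of representations}

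Let $G$ be connected, and fix an invariant volume form on $G/K$. If $M$ is closed, oriented and of the same dimension as $G/K$, the number $\Vol(\rho)=\int_Ms^*\vol$ does not depend on the section $s$ of $M\times_\rho(G/K)$.

\begin{MainThm}\label{t:representations}
Let $G$ be algebraic.
\begin{enumerate}
\item There exist $M$ and $\rho$ with $\Vol(\rho)\neq0$ if and only if $G$ is unimodular and defined over $\Ralg$.
\item If every derivation of $\g$ vanishing on $\kk$ is traceless, then for every $M$ the function $\Vol$ takes finitely many values on $\Hom(\pi_1(M),G)$. Otherwise, its set of values is invariant under multiplication by positive real numbers.
\end{enumerate}
\end{MainThm}

For instance, the volume is finite and non-trivial for the nilpotent group of Dixmier and Lister \cite{DL}, which is defined over $\Q$ and has only nilpotent derivations.

\subsection{Earlier results}

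\subsubsection{Symmetric spaces}
Tholozan's proof shows that the invariant forms on a symmetric space are generated by Chern--Weil and Chern--Simons forms. He deduces volume rigidity for $G/H$ with $G$ semisimple and $H$ reductive. He also observes that, for other groups, the normalizer of $G$ in the diffeomorphism group of $G/H$ can destroy rigidity. Theorem~\ref{t:volume} shows that, for volumes on reductive spaces, an infinitesimal version of this obstruction is the only one.

\subsubsection{Variation of characteristic classes}
The use of coadjoint coefficients to compute derivatives of characteristic classes is classical. See Fuks \cite{Fuks} and Lodder \cite{Lod} for the map $H^k(\g)\to H^{k-1}(\g,\g^*)$, and Kamber--Tondeur \cite{KT} for rigidity results in the homogeneous setting. Reznikov \cite{Rez} proved the rigidity of the hyperbolic volume of representations in this way, and Pitsch--Porti \cite{PP} adapted his argument to manifolds with boundary. Proposition~\ref{p:variation} is a version of this computation for arbitrary actions.

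Primitives of the contractions of an invariant form are studied in multisymplectic geometry \cite{MS,CFRZ}, and the identity \eqref{e:bracket} below is standard there. Theorem~\ref{t:semisimple} comes from combining these two ideas with the Casimir element. Most of our work goes into the converse statements.

\subsubsection{Foliations and volumes}
Finiteness theorems for secondary classes of transversely homogeneous foliations are due to Brooks--Goldman \cite{BG} and Heitsch \cite{Hei} for projective structures. \'Alvarez L\'opez and Nozawa \cite{AN} treat other homogeneous spaces under a cohomological hypothesis. Corollary~\ref{c:foliations} gives only invariance under deformation, but holds for every $X$.

Derbez, Liu, Sun and Wang \cite{DLSW} proved that the volume of representations takes finitely many values and is non-trivial when $G$ contains a closed cocompact connected semisimple subgroup. Theorem~\ref{t:representations} characterizes the algebraic groups having these two properties. Suzuki \cite{Suz} recently expressed the volume as a Chern--Simons invariant in the geometries Nil, Sol and $\mathbb E^3$.

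\subsection{Assumptions on $G$}

One might hope that rigidity is equivalent to $\var(\omega)=0$ for all connected Lie groups. This is false: Example~\ref{x:transcendental} is a $10$-dimensional nilpotent group satisfying $(*)$ whose volume form is rigid and has non-zero variation class. So the arithmetic hypothesis in Theorem~\ref{t:criterion}(3) cannot be dropped. Within the range of that statement, Theorem~\ref{t:semisimple} is optimal.

\begin{MainCor}\label{c:converse}
Let $G$ be algebraic, defined over $\Ralg$, and satisfy $(*)$. Then all closed invariant forms on all $G$-manifolds are rigid if and only if $\g$ is semisimple.
\end{MainCor}

We do not know whether $(*)$ can be removed from Theorem~\ref{t:criterion}(3) or from Corollary~\ref{c:converse}. For the first question, Proposition~\ref{p:nilradical} gives a partial answer. The second is close to Pirashvili's conjecture that a perfect Lie algebra with vanishing adjoint cohomology is semisimple (see \cite{BW}), which is open as far as we know.

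\subsection{Structure of the paper}

Section~\ref{s:variation} introduces moment maps and proves the variation formula. Section~\ref{s:forms} studies the complex of invariant forms; its main result is that, for groups defined over $\Ralg$, a single flat bundle detects the whole cohomology of this complex. The theorems are proved in Section~\ref{s:rigidity}.

\section{Moment maps and variation classes}\label{s:variation}

\subsection{Flat bundles}\label{ss:flat}

Let $Z$ be a $G$-manifold and $V$ a finite-dimensional representation of $G$. We write $\Omega^\bullet(Z,V)^G$ for the complex of $V$-valued forms $\beta$ such that $g^*\beta=g\cdot\beta$ for all $g$. A form is \emph{invariantly exact} if it is a coboundary in this complex. A section $s$ of $M\times_\rho Z$ defines a chain map $s^*$ from this complex to the de Rham complex of $M$ with coefficients in the flat bundle $V_\rho$. When $G$ is connected, it preserves the components of a $G$-manifold, and we assume without loss of generality that $X$ is connected.

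We use three standard facts.
\begin{itemize}
\item A smooth bundle over $M\times[0,1]$ is pulled back from $M$. Hence, along a smooth path $(\rho_t)$, any section $s_0$ extends to a smooth family. Bundles with contractible fibers have sections.
\item A closed form is exact if and only if its periods vanish. Hence $[s_t^*\omega]$ is constant if and only if $\frac{\dd}{\dd t}s_t^*\omega$ is exact for all $t$.
\item The real homology of a manifold is spanned by images of closed oriented manifolds \cite{Thom}.
\end{itemize}

\subsection{Moment maps}

For $\xi\in\g$, let $\xi_Z$ be the vector field $z\mapsto\frac{\dd}{\dd t}|_{t=0}\exp(t\xi)\cdot z$, and $\iota_\xi$ the contraction with it. If $\beta$ is an invariant form, then
\begin{equation}\label{e:contraction}
g^*\iota_\xi\beta=\iota_{\Ad_g^{-1}\xi}\,\beta,\qquad \dd\iota_\xi\beta=-\iota_\xi\dd\beta.
\end{equation}
So $\iota\beta:\xi\mapsto\iota_\xi\beta$ belongs to $\Omega^\bullet(Z,\g^*)^G$, and it is closed when $\beta$ is. For a closed invariant form $\omega$, Cartan's formula and \eqref{e:contraction} give
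\begin{equation}\label{e:bracket}
\dd\,\iota_\xi\iota_\eta\omega=\mathcal L_{\xi_Z}\iota_\eta\omega=-\iota_{[\xi,\eta]}\omega.
\end{equation}

\begin{defi}
A \emph{moment map} for a closed invariant $k$-form $\omega$ on $Z$ is a form $\mu\in\Omega^{k-2}(Z,\g^*)^G$ such that $\dd\mu=\iota\omega$.
\end{defi}

Thus $\var(\omega)=0$ means that $\omega$ has a moment map on $Y$. By \eqref{e:contraction}, an invariantly exact form $\dd\tau$ has the moment map $-\iota\tau$.

\subsection{The variation formula}

Let $u:\pi_1(M)\to\g$ be a cocycle for $\Ad\circ\rho$. There is a smooth map $h:\tilde M\to\g$ such that
\begin{equation}\label{e:affine}
h(\gamma x)=\Ad_{\rho(\gamma)}h(x)+u(\gamma),
\end{equation}
since such a map is a section of a bundle of affine spaces. The form $\dd h$ descends to $M$ and represents $[u]\in H^1(M,\g_\rho)$. Brackets $\langle\cdot\wedge\cdot\rangle$ denote the wedge product combined with the duality pairing. Then $[u]\cup s^*[\iota\omega]$ is the class of $\langle\dd h\wedge s^*\iota\omega\rangle$.

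\begin{prop}\label{p:variation}
Let $\omega$ be a closed invariant form on $Z$ and $(\rho_t,s_t)$ a smooth family. Put $u_t(\gamma)=\dot\rho_t(\gamma)\rho_t(\gamma)^{-1}$. Then
\[\Big[\frac{\dd}{\dd t}s_t^*\omega\Big]=[u_t]\cup s_t^*[\iota\omega].\]
\end{prop}

\begin{proof}
Fix $t$, drop it from the notation, and choose $h$ satisfying \eqref{e:affine}. Differentiating the equivariance of $\tilde s_t$ gives
\[\partial_t\tilde s(\gamma x)=\rho(\gamma)_*\partial_t\tilde s(x)+u(\gamma)_Z(\tilde s(\gamma x)).\]
By \eqref{e:affine}, the vector field $W(x)=\partial_t\tilde s(x)-h(x)_Z(\tilde s(x))$ along $\tilde s$ is therefore $\rho$-equivariant. Hence the form $\tau=\omega(W,\dd\tilde s,\dots,\dd\tilde s)$ descends to $M$. Since $\omega$ and $\iota\omega$ are closed,
\[\frac{\dd}{\dd t}\tilde s^*\omega=\dd\big(\omega(\partial_t\tilde s,\dd\tilde s,\dots,\dd\tilde s)\big)=\dd\tau+\dd\langle h,\tilde s^*\iota\omega\rangle=\dd\tau+\langle\dd h\wedge\tilde s^*\iota\omega\rangle.\qedhere\]
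\end{proof}

\begin{coro}\label{c:moment}
If $\omega$ has a moment map, then $[u]\cup s^*[\iota\omega]=0$ for all $M,\rho,s,u$, and $\omega$ is rigid.
\end{coro}

\section{The complex of invariant forms}\label{s:forms}

\subsection{Semisimple ideals}

\begin{lem}\label{l:casimir}
Let $\s$ be an $\Ad(G)$-invariant semisimple ideal of $\g$, and $\omega$ a closed invariant form on a $G$-manifold. Then the $\s^*$-valued form $\iota\omega|_\s$ is invariantly exact.
\end{lem}

\begin{proof}
Let $(e_a)$ and $(e^a)$ be bases of $\s$ dual for its Killing form. For $\xi\in\s$, set
\[\mu(\xi)=-\sum_a\iota_{e_a}\iota_{[e^a,\xi]}\,\omega.\]
The tensor $\sum_ae_a\otimes e^a$ is fixed by all automorphisms of $\s$, so $\mu$ is an invariant $\s^*$-valued form. The Casimir element acts as the identity on $\s$, that is, $\sum_a[e_a,[e^a,\xi]]=\xi$. By \eqref{e:bracket}, we get $\dd\mu(\xi)=\iota_\xi\omega$.
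\end{proof}

\subsection{Duality on reductive homogeneous spaces}

Let $G/H$ be reductive of dimension $N$, with an invariant volume form. For $V=\R$, $\g$ or $\g^*$, put
\[C^p(V)=\Omega^p(G/H,V)^G=\big(\Lambda^p(\g/\h)^*\otimes V\big)^H.\]
The differential is that of Chevalley and Eilenberg. An element $\beta$ of $C^1(\g)$ is an $H$-equivariant endomorphism of $\g$ vanishing on $\h$, and its differential is
\begin{equation}\label{e:CE}
\delta\beta(x,y)=[\beta x,y]+[x,\beta y]-\beta[x,y].
\end{equation}
So the closed elements of $C^1(\g)$ are the derivations $D\in\Der(G,H)$. Evaluating at the base point, one finds
\begin{equation}\label{e:trace}
\langle D\wedge\iota\vol\rangle=\tr(D|_{\g/\h})\,\vol=\tr(D)\,\vol.
\end{equation}

\begin{lem}\label{l:duality}
Assume that $\vol$ is not invariantly exact. A closed form $\beta\in C^p(V)$ is invariantly exact if and only if $\langle\beta'\wedge\beta\rangle=0$ for all closed $\beta'\in C^{N-p}(V^*)$.
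\end{lem}

\begin{proof}
The $H$-modules $\Lambda^p(\g/\h)^*\otimes V$ and $\Lambda^{N-p}(\g/\h)^*\otimes V^*$ are dual to each other. They are completely reducible, because in characteristic $0$ tensor products of finite-dimensional completely reducible representations of any group are completely reducible (Chevalley's theorem). So the pairing $C^{N-p}(V^*)\times C^p(V)\to\R\,\vol$ is perfect. By assumption $\dd$ vanishes on $C^{N-1}(\R)$, so the two differentials are adjoint up to sign. The image of one is then the annihilator of the kernel of the other.
\end{proof}

\begin{lem}\label{l:unimodular}
Let $G$ be connected. The volume form of $G/K$ is invariantly exact if and only if $G$ is not unimodular.
\end{lem}

\begin{proof}
An invariant $(N-1)$-form is the contraction of $\vol$ with an invariant vector field. These vector fields generate the right translations by $\exp(t\zeta)$, where $\zeta\in\g$ is fixed by $\Ad(K)$, and have divergence $-\tr\ad\zeta$. Since the linear form $\tr\circ\ad$ is $K$-invariant, it vanishes on all such $\zeta$ only if it is zero.
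\end{proof}

\subsection{Lattices}

We use the following results.
\begin{itemize}
\item (Tarski, see \cite{BCR}.) A finite system of polynomial equations and inequalities over $\Ralg$ with a real solution has a solution in $\Ralg$. In particular, the $\Ralg$-points of a variety over $\Ralg$ are dense in its real points.
\item (Borel \cite{Bor}.) Every real semisimple Lie algebra is a direct factor of the real Lie algebra of a $\Q$-anisotropic semisimple $\Q$-group.
\item (Borel--Harish-Chandra \cite{BHC}, Mostow--Tamagawa \cite{MT}.) If the reductive quotient of a connected linear $\Q$-group $\mathbf H$ is $\Q$-anisotropic, then $\mathbf H(\Z)$ is cocompact in $\mathbf H(\R)$.
\end{itemize}
An algebraic group defined over $\Ralg$ need not have a lattice. However, up to a finite cover, it is a retract of a group that does.

\begin{lem}\label{l:envelope}
Let $G$ be algebraic and defined over $\Ralg$. There are homomorphisms of connected Lie groups
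\[G_1\xrightarrow{\ i\ }G'\xrightarrow{\ p\ }G\]
such that $p\circ i$ is a finite covering and $G'$ has a torsion-free cocompact lattice.
\end{lem}

\begin{proof}
Choose a Levi decomposition $\bG=\bL\ltimes\bU$ over $\Ralg$. By Borel's theorem, there is a simply connected $\Q$-anisotropic semisimple group $\mathbf S'$ such that $\mathbf S'_\R$ has the simply connected cover of $[\bL,\bL]_\R$ as a direct factor. Over $\R$, the connected center of $\bL$ is isogenous to a product of copies of $\mathbb G_m$ and $\mathrm{SO}_2$. These have the $\Q$-anisotropic forms $x^2-2y^2=1$ and $x^2+y^2=1$; let $\mathbf T'$ be the corresponding product.

The group $\bL'=\mathbf S'\times\mathbf T'$ is $\Q$-anisotropic. There is a homomorphism $q:\bL'_\R\to\bL_\R$ which restricts to an isogeny on a direct factor $\bL_1$. By Tarski's principle we may choose $q$ and $\bL_1$ over $\Ralg$. All these data are then defined over a number field $E\subset\R$.

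Let $\bL'$ act on the Weil restriction $\bU'=\Res_{E/\Q}\bU$ through the homomorphism $\bL'\to\Res_{E/\Q}\bL$ induced by $q$. Put $\bG'=\bL'\ltimes\bU'$ and $G'=\bG'(\R)^\circ$. The group $\bG'(\Z)$ is cocompact, and by Selberg's lemma it has a torsion-free subgroup of finite index contained in $G'$.

The group $\bU'(\R)$ is the product of the groups $\bU(E_v)$ over the infinite places $v$ of $E$, and $\bL'(\R)$ preserves each factor. The factor corresponding to $E\subset\R$ is $\bU(\R)$, on which $\bL'(\R)$ acts through $q$. Define $p$ by $q$ and the projection onto this factor. Finally, let $i$ be the inclusion of $G_1=\bL_1(\R)^\circ\ltimes\bU(\R)$.
\end{proof}

We combine this with the usual averaging argument for cocompact lattices.

\begin{prop}\label{p:detection}
Let $G$ be algebraic and defined over $\Ralg$, and $X$ a $G$-manifold. There are a manifold $M$, a representation $\rho:\pi_1(M)\to G$ and a section $s$ of $M\times_\rho Y$ with the following property. A closed form $\beta\in\Omega^\bullet(Y,V)^G$ is invariantly exact as soon as $s^*\beta$ is exact.
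\end{prop}

\begin{proof}
Take $G_1,G',i,p$ as in Lemma~\ref{l:envelope}, and let $\Pi\subset G'$ be the lattice. Choose maximal compact subgroups $K_1\subset G_1$, $K'\subset G'$ and $K\subset G$ with $i(K_1)\subset K'$ and $p(K')\subset K$. This is allowed because maximal compact subgroups are conjugate. As $p\circ i$ is a finite covering, it identifies $G_1/K_1$ with $G/K$.

Let $G'$ act on $X$ and $V$ through $p$, and put $Y'=X\times G'/K'$. We obtain equivariant maps
\[Y=X\times G_1/K_1\xrightarrow{\ I\ }Y'\xrightarrow{\ P\ }Y\]
with $P\circ I=\mathrm{id}$. The group $\Pi$ acts freely and properly on $Y'$. Let $M=\Pi\backslash Y'$, let $\rho$ be the composition $\pi_1(M)\to\Pi\to G$, and let $s$ be the section induced by $P$.

If $s^*\beta$ is exact, then $P^*\beta=\dd\tau$ for a $\Pi$-invariant $V$-valued form $\tau$ on $Y'$. Its average
\[\bar\tau=\int_{\Pi\backslash G'}g^{-1}\cdot g^*\tau\ \dd g\]
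for the invariant probability measure is $G'$-invariant, and $\dd\bar\tau=P^*\beta$. Then $I^*\bar\tau$ is a primitive of $\beta$. It is invariant under $G_1$, hence under $G$.
\end{proof}

\subsection{Graded extensions}

The next lemma produces moment maps from the vanishing of cup products. Let $G$ be algebraic and defined over $\Ralg$. Let $\hat\n=\bigoplus_{j\geq1}\hat\n_j$ be a finite-dimensional graded Lie algebra on which $\bG$ acts by graded automorphisms, everything being defined over $\Ralg$. Assume that $\hat\n_1$ is a submodule $V$ of $\g$. Let $\hat N$ be the unipotent group with Lie algebra $\hat\n$, and set
\[\hat G=\hat N\rtimes G,\qquad f_0:\hat G\to G\ \text{ the projection}.\]
Let $h(n)\in V$ be the component of degree $1$ of $\log n$. The map $h:\hat N\to V$ is a $G$-equivariant homomorphism. So $\hat u(ng)=h(n)$ is a cocycle on $\hat G$ with values in $\g$.

\begin{lem}\label{l:graded}
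Let $\omega$ be a closed invariant form on $Y$. Assume that
\[[\hat u\circ\hat\rho]\cup s^*\var(\omega)=0\]
for every $M$, every $\hat\rho:\pi_1(M)\to\hat G$ and every section $s$ of $M\times_{f_0\circ\hat\rho}Y$. Then $\iota\omega|_V$ is invariantly exact.
\end{lem}

\begin{proof}
The group $K$ is maximal compact in $\hat G$, and $\hat Y=X\times\hat G/K$ is $\hat N\times Y$ with the action
\[ng\cdot(m,y)=(n\,gmg^{-1},g\cdot y).\]
Regard $h$ as a function on $\hat Y$. It satisfies $h(ng\cdot\hat y)=\Ad_gh(\hat y)+\hat u(ng)$. Therefore
\[\Theta=\langle\dd h\wedge\iota\omega\rangle\]
is a closed $\hat G$-invariant form on $\hat Y$. Its pull-back by any section of $M\times_{\hat\rho}\hat Y$ represents one of the cup products in the hypothesis, so it is exact. Proposition~\ref{p:detection}, applied to $\hat G$, gives $\Theta=\dd\tau$ with $\tau$ invariant under $\hat G$.

The complex of $\hat G$-invariant forms on $\hat Y$ is $\big(\Lambda^\bullet\hat\n^*\otimes\Omega^\bullet(Y)\big)^G$. The grading of $\hat\n$ splits it into subcomplexes, indexed by the weight. The elements of weight $1$ are exactly the forms $\langle\dd h\wedge\mu\rangle$ with $\mu\in\Omega^\bullet(Y,V^*)^G$. Since $\Theta$ has weight $1$, we can take $\tau=\langle\dd h\wedge\mu\rangle$. Then
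\[\langle\dd h\wedge\iota\omega\rangle=-\langle\dd h\wedge\dd\mu\rangle.\]
The components of $\dd h$ are linearly independent forms on $\hat N$, so $\iota\omega|_V=-\dd\mu$.
\end{proof}

\section{Local rigidity of cohomological invariants}\label{s:rigidity}

\subsection{Semisimple groups}

\begin{proof}[Proof of Theorem~\ref{t:semisimple}]
Lemma~\ref{l:casimir} with $\s=\g$ gives a moment map, and Corollary~\ref{c:moment} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:foliations}]
Let $q=\dim X$. Let $J$ be the bundle of $r$-jets of local charts of $X$, divided by $\mathrm O(q)$, with $r$ large. The fibers of $J\to X$ are contractible. By the construction of Bott and Haefliger \cite{BH}, each class in $H^\bullet(WO_q)$ is represented by a closed form on $J$ that is invariant under diffeomorphisms of $X$. The corresponding secondary class of the foliation defined by $(\rho,s)$ is the pull-back of this form by any equivariant lift of $\tilde s$ to $J$. Such lifts exist in smooth families, and we apply Theorem~\ref{t:semisimple} to the $G$-manifold $J$.
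\end{proof}

\subsection{Proof of Theorem~\ref{t:criterion}}

Corollary~\ref{c:moment} gives (1), together with the ``if'' parts of (2) and (3). From now on, $G$ is algebraic and defined over $\Ralg$.

\subsubsection{First order deformations}

Assume that $\omega$ is infinitesimally rigid. The hypothesis of Lemma~\ref{l:graded} holds for the abelian Lie algebra $\hat\n=\hat\n_1=\g$. So $\var(\omega)=0$, which proves (2).

\subsubsection{Deformations along the nilradical}

To obtain actual paths of representations, we use an extension on which the cocycle $\hat u$ is unobstructed. Condition $(*)$ is not needed for this step.

\begin{prop}\label{p:nilradical}
Let $\n$ be the nilradical of $\g$. If $\omega$ is rigid, then $\iota\omega|_\n$ is invariantly exact on $Y$.
\end{prop}

\begin{proof}
Let $\n=\n^1\supset\n^2\supset\cdots$ be the lower central series. Put $\hat\n_j=\n^j$, and give $\hat\n=\bigoplus_{j\geq1}\hat\n_j$ the bracket induced by $[\n^i,\n^j]\subset\n^{i+j}$. For $t\in\R$, the map
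\[\hat\n\to\g,\qquad(x_j)_j\mapsto\sum_jt^jx_j\]
is a $G$-equivariant homomorphism of Lie algebras. It integrates to a homomorphism $e_t:\hat N\to G$, and $f_t(ng)=e_t(n)g$ defines a smooth family of homomorphisms $\hat G\to G$. Its value at $t=0$ is the projection $f_0$, and its tangent cocycle at $t=0$ is $\hat u$.

Given $\hat\rho$ and $s$ as in Lemma~\ref{l:graded}, extend $s$ to a smooth family of sections along the path $\rho_t=f_t\circ\hat\rho$. As $\omega$ is rigid, Proposition~\ref{p:variation} shows that $[\hat u\circ\hat\rho]\cup s^*\var(\omega)=0$. Lemma~\ref{l:graded} concludes.
\end{proof}

\subsubsection{Conclusion of the proof}

Assume $(*)$, and let $\omega$ be rigid. By Tarski's principle, we may take the Levi decomposition and the grading to be defined over $\Ralg$. Write $G=L\ltimes U$, with $K\subset L$.

Suppose first that $\uu=\uu_0$. Then $\g$ is the direct sum of the semisimple ideal $[\lf,\lf]$ and of its nilradical. Lemma~\ref{l:casimir} and Proposition~\ref{p:nilradical} provide the two components of a moment map.

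In general, for $\lambda\in[0,1]$, let $\varphi_\lambda$ be the endomorphism of $G$ which is the identity on $L$ and acts by $\lambda^j$ on $\uu_j$. Then $\varphi_1=\mathrm{id}$, and $\varphi_0$ is a retraction onto $G_0=L\times\exp\uu_0$. Identify $G\times_KX$ with $Y$ by $[g,x]\mapsto(gx,gK)$. Since $\varphi_\lambda$ fixes $K$ pointwise,
\[\Phi_\lambda[g,x]=[\varphi_\lambda(g),x]\]
defines a smooth family of $\varphi_\lambda$-equivariant self-maps of $Y$. We have $\Phi_1=\mathrm{id}$, and $\Phi_0$ is a retraction onto $Y_0=X\times G_0/K$.

For any pair $(\rho,s)$, the family $(\varphi_\lambda\circ\rho,\Phi_\lambda\circ\tilde s)$ is smooth. Rigidity gives $[s^*\omega]=[s^*\Phi_0^*\omega]$. The form $\Phi_0^*\omega$ is $G$-invariant, so by Proposition~\ref{p:detection} the difference $\omega-\Phi_0^*\omega$ is invariantly exact. In particular, it has a moment map.

The restriction of $\omega$ to $Y_0$ is rigid for $G_0$, because families for $G_0$ are families for $G$. By the first case, it has a moment map $\mu_0$. Then $\xi\mapsto\Phi_0^*\,\mu_0(\dd\varphi_0(\xi))$ is a moment map for $\Phi_0^*\omega$. Adding the two moment maps, we get $\var(\omega)=0$. \qed

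\subsection{Volume of locally homogeneous spaces}\label{ss:volume}

We first describe the pairs $(\rho,s)$ for $X=G/H$ in terms of forms. Pulling back the bundle $G\to G/H$ and the left Maurer--Cartan form gives a principal $H$-bundle $P\to M$ and a form $\theta\in\Omega^1(P,\g)$. This form is $H$-equivariant, sends the fundamental vector field of each $\zeta\in\h$ to $\zeta$, and satisfies
\begin{equation}\label{e:MC}
\dd\theta+\tfrac12[\theta,\theta]=0.
\end{equation}
Conversely, such a form extends to a flat connection on $P\times_HG$, and the reduction $P$ then defines a pair $(\rho,s)$. This pair depends smoothly on $\theta$. The form $s^*\vol$ is obtained by substituting $\theta$ in $\vol\in\Lambda^N(\g/\h)^*$. The complex $\Omega^\bullet(M,\g_\rho)$ is that of horizontal equivariant $\g$-valued forms on $P$, with differential $\dd+[\theta,\cdot]$.

\begin{proof}[Proof of Theorem~\ref{t:volume}]
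(1) If $\vol$ is invariantly exact, it is rigid. Otherwise Lemma~\ref{l:duality} applies. By \eqref{e:trace}, the form $\iota\vol\in C^{N-1}(\g^*)$ pairs to zero with every closed element of $C^1(\g)$. So $\vol$ has a moment map, and it is rigid by Corollary~\ref{c:moment}.

(2) The automorphism $e^{tD}$ of $\g$ commutes with $\Ad(H)$ and is the identity on $\h$. Hence $\theta_t=e^{tD}\circ\theta$ has the three properties above, and defines a smooth family $(\rho_t,s_t)$. We have
\[s_t^*\vol=\det(e^{tD}|_{\g/\h})\,s^*\vol=e^{t\tr D}s^*\vol.\]
In particular, if $\tilde s$ is a local diffeomorphism, so is $\tilde s_t$.
\end{proof}

\subsection{Volume of representations}

We now prove Theorem~\ref{t:representations}.

\subsubsection{Finiteness}

The space $G/K$ is reductive. As $K$ is connected, $\Der(G,K)$ consists of all the derivations vanishing on $\kk$. The set $\Hom(\pi_1(M),G)$ is semi-algebraic, hence a finite union of connected smooth manifolds \cite{BCR}. If these derivations are traceless, $\Vol$ is constant on each of these manifolds by Theorem~\ref{t:volume}(1). Otherwise Theorem~\ref{t:volume}(2) applies. This proves (2).

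\subsubsection{Non-vanishing}

Suppose that $G$ is unimodular and defined over $\Ralg$. By Lemma~\ref{l:unimodular}, $\vol$ is not invariantly exact. Proposition~\ref{p:detection}, with $X$ a point, gives a manifold on which $[s^*\vol]\neq0$. By Thom's theorem, this class has non-zero integral over some closed oriented manifold mapping to it.

\subsubsection{Algebraicity}

Conversely, suppose that $\Vol(\rho)\neq0$ for some $M$ and $\rho$. Then $\vol$ is not invariantly exact, so $G$ is unimodular. It remains to show that $\bG=\bL\ltimes\bU$ is defined over $\Ralg$.

Reductive groups and their representations have the same classification over $\Ralg$ and over $\R$. So we may fix models over $\Ralg$ of $\bL$ and of the $\bL$-module $\uu$. Let $\mathcal B$ be the $\Ralg$-variety of $\bL$-equivariant nilpotent Lie brackets on $\uu$, and $b\in\mathcal B(\R)$ the given bracket. The group $\mathbf A=\mathrm{GL}(\uu)^{\bL}$ acts on $\mathcal B$. It suffices to show that the orbit $\mathbf A(\R)\cdot b$ contains a point of $\mathcal B(\Ralg)$.

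\medskip
\noindent\emph{Step 1: deforming the group.}
The Campbell--Hausdorff formula associates to each $b'\in\mathcal B(\R)$ a group law $G_{b'}$ on the manifold $\uu\times L$, which is polynomial in $b'$. Since $\pi_1(M)$ is finitely presented, the pairs $(b',\rho')$ with $\rho':\pi_1(M)\to\bG_{b'}(\R)$ are the real points of a variety over $\Ralg$.

Let $\tilde{\mathcal Z}$ and $\mathcal Z$ be the smallest closed subvarieties defined over $\Ralg$ that contain $(b,\rho)$ and $b$ respectively. These two points lie over the generic points of $\tilde{\mathcal Z}$ and $\mathcal Z$, and the projection $\tilde{\mathcal Z}\to\mathcal Z$ is dominant. By generic smoothness, both points are smooth and the projection is a submersion at $(b,\rho)$. Thus every $\dot b\in T_b\mathcal Z(\R)$ is the initial velocity of a smooth path $(b_t)$ that lifts to a smooth path $(b_t,\rho_t)$, with $\rho_t:\pi_1(M)\to G_{b_t}$ and $\rho_0=\rho$.

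\medskip
\noindent\emph{Step 2: $\dot b$ is tangent to the orbit of $b$.}
Let $[\cdot,\cdot]_t$ be the bracket of $G_{b_t}$ on the fixed vector space $\g=\lf\oplus\uu$. Its derivative at $t=0$ is $\dot b$, extended by zero when one argument is in $\lf$. Differentiating the Jacobi identity shows that $\dot b$ is a closed element of the complex $C^\bullet(\g)$ of $G/K$.

The subgroup $K\subset L$ is maximal compact in every $G_{b_t}$. Choose a smooth family of sections of the bundles $M\times_{\rho_t}(G_{b_t}/K)$. As in Section~\ref{ss:volume}, we obtain a smooth family of forms $\theta_t$ satisfying \eqref{e:MC} for the bracket $[\cdot,\cdot]_t$. By Section~\ref{ss:flat}, we may take them on a fixed principal $K$-bundle. The derivative $\dot\theta$ at $t=0$ is horizontal and equivariant, and
\[\dd\dot\theta+[\theta,\dot\theta]=-\tfrac12\,\dot b(\theta,\theta).\]
So $s^*\dot b$ is exact in $\Omega^\bullet(M,\g_\rho)$.

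If $\dot b$ were not invariantly exact, Lemma~\ref{l:duality} would give a closed $\beta'\in C^{N-2}(\g^*)$ with $\langle\beta'\wedge\dot b\rangle=\vol$. Then $s^*\vol$ would be exact, contradicting $\Vol(\rho)\neq0$. Hence $\dot b=\delta\beta$ for some $\beta\in\End(\g)$, with $\delta$ as in \eqref{e:CE}. As $\bL$ is reductive and fixes $\dot b$, we may replace $\beta$ by its projection to the $\bL$-invariants of $\End(\g)$.

For $x\in\uu$, write $\beta x=\beta_\lf x+\beta_\uu x$. The equation $\dot b=\delta\beta$ says that $[\cdot,\cdot]_t$ agrees to first order with the pull-back of $[\cdot,\cdot]$ by $1+t\beta$. The Killing form $\kappa_t$ of $[\cdot,\cdot]_t$ therefore has derivative $\kappa(\beta\cdot,\cdot)+\kappa(\cdot,\beta\cdot)$ at $t=0$. Every $\kappa_t$ vanishes on $\uu\times\g$, so
\[\kappa(\beta_\lf x,y)=0\qquad\text{for all }x\in\uu,\ y\in\lf.\]
For an algebraic representation of a reductive group, the kernel of the trace form is the kernel of the Lie algebra action. Thus $\ad(\beta_\lf x)=0$ on $\g$. Taking $\uu$-components in $\dot b=\delta\beta$, we get
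\[\dot b(x,y)=[\beta_\uu x,y]+[x,\beta_\uu y]-\beta_\uu[x,y]\qquad(x,y\in\uu),\]
where $\beta_\uu$ belongs to the Lie algebra of $\mathbf A$. This proves that $T_b\mathcal Z\subset T_b(\mathbf A\cdot b)$.

\medskip
\noindent\emph{Step 3: conclusion.}
Let $r=\dim\mathbf A\cdot b$. Consider the smooth points $b'$ of $\mathcal Z$ such that $\dim\mathbf A\cdot b'=r$ and $T_{b'}\mathcal Z\subset T_{b'}(\mathbf A\cdot b')$. They form a constructible set defined over $\Ralg$. It contains $b$, which is generic, so it contains a neighborhood of $b$.

The action map $\mathbf A(\R)\times\mathcal Z(\R)\to\Hom(\Lambda^2\uu,\uu)$ therefore has constant rank $r$ near $(1,b)$. Its restriction to $\mathbf A(\R)\times\{b\}$ also has rank $r$. By the constant rank theorem, a neighborhood of $b$ in $\mathcal Z(\R)$ is contained in $\mathbf A(\R)\cdot b$. This neighborhood contains an $\Ralg$-point, which ends the proof of Theorem~\ref{t:representations}. \qed

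\subsection{Sharpness of the hypotheses}

\begin{exam}\label{x:transcendental}
Let $\lambda$ be a transcendental real number. Let $\g$ have basis $x_1,y_1,\dots,x_4,y_4,z_1,z_2$, with non-zero brackets
\[[x_1,y_1]=z_1,\quad[x_2,y_2]=z_2,\quad[x_3,y_3]=z_1+z_2,\quad[x_4,y_4]=z_1+\lambda z_2.\]
Let $G$ be the corresponding unipotent group. It satisfies $(*)$, and $K$ is trivial.

A linear form $\phi$ on $[\g,\g]$ defines a $2$-form $\phi\circ[\cdot,\cdot]$ on $\g/[\g,\g]$. This form is degenerate for exactly four points $[\phi]$ of the projective line. Their cross-ratio, suitably ordered, is $\lambda$. So $G$ is not defined over $\Ralg$. By Theorem~\ref{t:representations} and Thom's theorem, $[s^*\vol]=0$ for every $M,\rho,s$. In particular, $\vol$ is rigid.

On the other hand, the derivation $D$ which is $1$ on the $x_i,y_i$ and $2$ on the $z_j$ has trace $12$. If $\iota\vol=\dd\mu$ with $\mu$ invariant, then \eqref{e:trace} gives $12\,\vol=-\dd\langle D\wedge\mu\rangle$, contradicting Lemma~\ref{l:unimodular}. Hence $\var(\vol)\neq0$.
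\end{exam}

\begin{proof}[Proof of Corollary~\ref{c:converse}]
One direction is Theorem~\ref{t:semisimple}. For the other, assume that $\g$ is not semisimple.

If $\g\neq[\g,\g]$, choose a closed left-invariant $1$-form $\alpha$ on $X=G$ and $\xi\in\g$ with $\alpha(\xi)=1$. On $M=\R/\Z$, put $\rho_t(1)=\exp(t\xi)$ and $\tilde s_t(x)=\exp(tx\xi)$. Then $\int_Ms_t^*\alpha=t$, so $\alpha$ is not rigid.

If $\g=[\g,\g]$, then $G$ is unimodular, and the quotient $\lf\oplus\uu_0$ of $\g$ is perfect. So $\lf$ is semisimple, $\uu_0=0$ and $\uu\neq0$. The derivation which is $0$ on $\lf$ and $j$ on $\uu_j$ vanishes on $\kk$ and has positive trace. By Theorems~\ref{t:representations}(1) and~\ref{t:volume}(2), the volume form of $G/K$ is not rigid.
\end{proof}

\end{document}
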